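\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\T}{\mathcal{T}}

\title{Short paths and a forest: two relaxations of Steinberg's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the vertices of a planar graph with no cycle of length $4$ or $5$ can be split into two sets, one inducing a forest and the other inducing disjoint paths with at most three vertices each. This strengthens the known $(3,0,0)$- and $(2,0,0)$-colorability of these graphs. If the triangles are also pairwise vertex-disjoint, then paths with at most two vertices suffice, so the graph is $(1,0,0)$-colorable. Both results follow from theorems on sparse graphs that do not assume planarity. Whether $(1,0,0)$-colorability holds without the condition on triangles remains open.
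\end{abstract}

\maketitle

\section{Introduction}

Planar graphs without triangles are $3$-colorable, by Gr\"otzsch's theorem~\cite{G59}. For forty years, much of the work on planar graphs that do contain triangles was guided by the following statement from 1976.

\begin{conjecture}[Steinberg, see \cite{S93}]
A planar graph that has no cycle of length $4$ or $5$ is $3$-colorable.
\end{conjecture}

Cohen-Addad, Hebdige, Kr\'al', Li and Salgado~\cite{CHKLS} found a counterexample. One may still ask how close to proper a $3$-coloring of such a graph can be. A \emph{$(c_1,c_2,c_3)$-coloring} is a $3$-coloring in which a vertex of color $i$ has at most $c_i$ neighbors of color $i$.

For planar graphs without $4$- and $5$-cycles, Chang, Havet, Montassier and Raspaud~\cite{CHMR} obtained $(2,1,0)$- and $(4,0,0)$-colorings. Hill and Yu~\cite{HY} improved these to $(1,1,0)$ and $(3,0,0)$; see also Xu, Miao and Wang~\cite{XMW} for the former. Chen, Wang, Liu and Xu~\cite{CWLX} then reached $(2,0,0)$. Tangjai, Nakprasit, Nakprasit and Sittitrai~\cite{TNNS} strengthened this to a partition into a forest and a disjoint union of paths. One case is left; it is recorded by Jin, Kang, Liu and Wang~\cite{JKLW}.

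\begin{problem}\label{prob}
Does every planar graph without $4$- and $5$-cycles have a $(1,0,0)$-coloring?
\end{problem}

Call a partition $(S,F)$ of $V(G)$ \emph{$k$-good} if $G[S]$ and $G[F]$ are forests and every component of $G[S]$ has at most $k$ vertices. For $k\le 3$ these components are paths. Giving $S$ color $1$ and properly $2$-coloring $G[F]$ turns a $k$-good partition into a $(k-1,0,0)$-coloring. The results of \cite{CWLX,TNNS} put no bound on the size of the components of color $1$. We bound it by three.

\begin{theorem}\label{main3}
Every planar graph without $4$- and $5$-cycles has a $3$-good partition.
\end{theorem}

By~\cite{CHKLS}, three cannot be replaced by one, and replacing it by two would answer Problem~\ref{prob}. Taking one edge from each three-vertex path shows that every such graph becomes $(1,0,0)$-colorable after the edges of an induced matching are deleted.

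We do not settle Problem~\ref{prob} in general, and Theorem~\ref{main3} does not imply the $(1,1,0)$ theorem. We do settle the problem when no two triangles meet.

\begin{theorem}\label{main2}
Every planar graph without $4$- and $5$-cycles whose triangles are pairwise vertex-disjoint has a $2$-good partition. In particular, it is $(1,0,0)$-colorable.
\end{theorem}

For comparison, Liu, Li and Yu~\cite{LLY15,LLY16} obtained $(2,0,0)$- and $(1,1,0)$-colorings under the disjointness condition while allowing $4$-cycles.

Our proofs use the embedding only to count edges. For $A\subseteq V(G)$, let $e(A)$ be the number of edges of $G[A]$. Given a family $\T$ of triangles, let $t(A)$ be the number of its members contained in $G[A]$. In a multigraph, two parallel edges form a cycle.

\begin{theorem}\label{sparse3}
Let $G$ be a loopless multigraph and $\T$ a family of pairwise edge-disjoint triangles of $G$. If $6|A|-4e(A)+3t(A)>0$ for every nonempty $A\subseteq V(G)$, then $G$ has a $3$-good partition.
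\end{theorem}

\begin{theorem}\label{sparse2}
Let $G$ be a simple graph. If $4e(A)\le 7|A|$ for every $A\subseteq V(G)$, then $G$ has a $2$-good partition.
\end{theorem}

The inequality in Theorem~\ref{sparse3} must be strict, as a triangle with every edge doubled shows. Theorem~\ref{sparse2} covers maximum average degree up to $7/2$; a theorem of Yancey~\cite{Y} gives $2$-good partitions below $10/3$.

We use the potential method of Borodin and Kostochka~\cite{BK} and Kostochka and Yancey~\cite{KY}. The closest model is the work of Cranston and Yancey~\cite{CY} on partitions into an independent set and a forest. From it we take the contraction of a partitioned subgraph and the use of a double edge to keep a vertex out of the forest. A potential that counts short cycles appears in Liu and Postle~\cite{LP}. Our argument combines a reward for triangles with vertex weights that reserve room in a component of $G[S]$ for a vertex deleted earlier. The values are chosen so that deleting a vertex of degree three pays for three reservations.

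The next observation reduces Theorems~\ref{main3} and~\ref{main2} to Theorems~\ref{sparse3} and~\ref{sparse2}. It also extends them to the projective plane.

\begin{proposition}\label{euler}
Let $G$ be a simple graph without $4$- and $5$-cycles that embeds in the plane or the projective plane, and let $\T$ consist of all its triangles. Then the members of $\T$ are edge-disjoint, and $6|A|-4e(A)+3t(A)\ge 6$ for every nonempty $A\subseteq V(G)$.
\end{proposition}

\begin{proof}
Two triangles with a common edge contain a $4$-cycle. For the inequality, use induction on $|A|$. The expression is additive over components, equals $6$ on a single vertex and $9$ on a triangle, and decreases when a vertex of degree at most $1$ is deleted. So assume that $G[A]$ is connected, has minimum degree at least $2$, and is not a triangle.

Take a cellular embedding of $G[A]$ in the sphere or the projective plane, with $f$ faces. No facial walk backtracks, so a facial walk of length at most $5$ is a cycle, and hence a triangle. Each triangle bounds at most one face. Thus $2e(A)\ge 6f-3t(A)$, and Euler's formula gives
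\[
6|A|-4e(A)+3t(A)\ge 6\bigl(|A|-e(A)+f\bigr)\ge 6. \qedhere
\]
\end{proof}

Theorem~\ref{main3} now follows from Theorem~\ref{sparse3}. If the triangles are vertex-disjoint, then $3t(A)\le |A|$ and so $7|A|-4e(A)\ge 6$. Hence Theorem~\ref{main2} follows from Theorem~\ref{sparse2}.

Both proofs use the following terms. Fix $k\in\{2,3\}$. A \emph{weighted graph} is a loopless multigraph with a function $w\colon V(G)\to\{1,\dots,k+1\}$. A partition $(S,F)$ of its vertices is \emph{$k$-good} if $G[S]$ and $G[F]$ are forests and every component of $G[S]$ has total weight at most $k$. A vertex of weight $k+1$ must lie in $F$; we call it \emph{fixed}, and call the other vertices \emph{free}. A weighted graph is \emph{critical} if it has no $k$-good partition but all its proper induced subgraphs do. A weighted graph with no $k$-good partition has a critical induced subgraph. A \emph{$d$-vertex} is a vertex of degree $d$, where parallel edges are counted separately. Finally, $G^v$ is obtained from $G$ by deleting $v$ and adding $1$ to the weight of each free neighbor of $v$.

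\begin{proposition}\label{fact}
Let $G$ be a critical weighted graph.
\begin{enumerate}[(a)]
\item Every vertex has degree at least $2$, and every free vertex has degree at least $3$.
\item If $v$ is a $3$-vertex of weight $1$, then $G^v$ has no $k$-good partition.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Take a $k$-good partition $(S,F)$ of $G-v$. If $v$ sends at most one edge to $F$, it can join $F$. If $v$ is free and sends no edge to $S$, it can join $S$.

(b) Suppose that $(S,F)$ is $k$-good for $G^v$. As in (a), $v$ must send two edges to $F$ and one edge to a vertex $u\in S$. The vertex $u$ is free in $G$, so its weight was increased in $G^v$. With the original weights, its component therefore weighs at most $k-1$. Adding $v$ to it as a leaf gives a $k$-good partition of $G$, a contradiction.
\end{proof}

Section~\ref{sec3} proves Theorem~\ref{sparse3}, and Section~\ref{sec2} proves Theorem~\ref{sparse2}.

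\section{$3$-good partitions of sparse graphs}\label{sec3}

In this section $k=3$. Every weighted graph comes with a family $\T$ of pairwise edge-disjoint triangles, and an induced subgraph inherits the members of $\T$ that it contains. An edge in no member of $\T$ is \emph{plain}. A \emph{cell} is a plain edge or a member of $\T$. Note that an edge may become plain in an induced subgraph.

Let $q(v)=6,5,4,2$ when $w(v)=1,2,3,4$, respectively. The \emph{cost} $c(C)$ of a cell $C$ is $4$ for a plain edge and $9$ for a triangle, in each case minus the number of fixed vertices of $C$. The \emph{potential} of $G$ is
\[
\rho(G)=\sum_{v\in V(G)}q(v)-\sum_{C}c(C),
\]
and we write $\rho(A)$ for $\rho(G[A])$. Let $\ell_G(v)$ be the number of cells containing $v$. Moving the discounts from the cells to the fixed vertices gives
\begin{equation}\label{rho}
\rho(G)=\sum_{v\in V(G)}p(v)-4|E(G)|+3|\T|,\qquad
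p(v)=\begin{cases}7-w(v)&\text{if $v$ is free,}\\ 2+\ell_G(v)&\text{if $v$ is fixed.}\end{cases}
\end{equation}

We will show that \emph{every critical weighted graph has $\rho\le 0$}. With all weights equal to $1$, this gives Theorem~\ref{sparse3}. Suppose instead that $G$ is critical and $\rho(G)\ge 1$. Choose such a $G$ with as few free vertices as possible, and put $V=V(G)$.

Our first lemma shows that a proper subset of $V$ containing a free vertex can be enlarged so that its potential drops.

\begin{lemma}\label{gap3}
Let $R\subsetneq V$ contain a free vertex, and let $(S_R,F_R)$ be a $3$-good partition of $G[R]$. There is a nonempty set $P\subseteq V\setminus R$ such that
\begin{enumerate}[(i)]
\item $\rho(R\cup P)\le\rho(R)-1$;
\item $\rho(R\cup P)\le\rho(R)-2$ if $P$ contains a $3$-vertex $v$ on a triangle $vab\in\T$ with $a\in S_R$ and $b\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
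Let $B=V\setminus R$. Build a weighted graph $G'$ from $G[B]$ as follows.
\begin{itemize}
\item Every vertex of $B$ with a neighbor in $S_R$ becomes fixed.
\item For each $T\in\T$ with two vertices in $F_R$ and its third vertex $x$ in $B$, add a fixed vertex $z_T$, joined to $x$ by two parallel plain edges.
\item Add one more fixed vertex $z$. Every edge $xy$ with $x\in B$ and $y\in F_R$ that is not on a triangle treated in the previous step is replaced by an edge $xz$.
\end{itemize}
The family of triangles of $G'$ consists of the members of $\T$ inside $B$, together with the triangles $zxx'$ that arise from triangles $yxx'\in\T$ with $y\in F_R$ and $x,x'\in B$.

We claim that $G'$ has no $3$-good partition. Suppose that $(S',F')$ is one, and let $S=S_R\cup(S'\cap B)$ and $F=F_R\cup(F'\cap B)$. No edge joins $S_R$ to $S'\cap B$, so $S$ meets the requirements in $G$. The neighbor of each $z_T$ lies in $S'$, so a cycle of $G[F]$ avoids all these neighbors. Such a cycle lies neither inside $F_R$ nor inside $B$. It therefore has a segment that leaves $F_R$, runs through $B$, and returns to $F_R$. This segment becomes a cycle through $z$ in $G'[F']$, which is impossible. So $(S,F)$ is $3$-good for $G$, a contradiction.

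Let $H$ be a critical induced subgraph of $G'$. It has fewer free vertices than $G$, so $\rho(H)\le 0$. Let $P=V(H)\cap B$. The added vertices are pairwise nonadjacent, so $P\neq\emptyset$. Let $X$ be the set of vertices of $P$ that are free in $G$ and fixed in $G'$. Let $H_0$ be $H$ with the original weights restored on $X$. By~\eqref{rho},
\begin{equation}\label{debt}
\rho(H)\ge\rho(H_0)-\sum_{x\in X}\bigl(4-\ell_H(x)\bigr).
\end{equation}
Call $4-\ell_H(x)$ the \emph{debt} of $x$. Since $H$ has minimum degree at least $2$, each debt is at most $3$, and it is at most $2$ if $x$ is on a plain edge of $H$.

Next we compare $\rho(H_0)$ with $\Delta=\rho(R\cup P)-\rho(R)$. Let $C$ be a cell of $G[R\cup P]$ that meets $P$. It subtracts $c(C)$ from $\Delta$, with one exception. If $C$ is a triangle with two vertices in $R$, then one of its edges is already counted in $\rho(R)$. In that case it subtracts $5-\varepsilon$, where $\varepsilon=1$ if its vertex in $P$ is fixed in $G$, and $\varepsilon=0$ otherwise. We use $\varepsilon$ in the same sense for a plain edge from $R$ to $P$.

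Each cell of $H_0$ arises from exactly one such $C$. Define the \emph{saving} $s(C)$ to be the amount that $C$ subtracts from $\Delta$, minus the cost in $H_0$ of the cells arising from $C$, plus $2$ if $C=T$ and $z_T\in V(H)$. Let $\zeta=1$ if $z\in V(H)$, and $\zeta=0$ otherwise. Then
\begin{equation}\label{save}
\rho(H_0)-\Delta=2\zeta+\sum_C s(C).
\end{equation}
The savings are as follows.
\begin{enumerate}[(1)]
\item If $C$ lies inside $P$, then $s(C)=0$.
\item If $C$ meets $R$ in a single vertex and this vertex is in $F_R$, then $s(C)\ge 0$. Indeed, that vertex is either replaced by the fixed vertex $z$ or deleted.
\item If $C$ is a plain edge with an end in $S_R$, then nothing arises from it, and $s(C)=4-\varepsilon$.
\item If $C$ is a triangle with one vertex in $S_R$ and two in $P$, then a plain edge arises from it, and $s(C)=5$.
\item If $C$ is a triangle with two vertices in $S_R$, then $s(C)=5-\varepsilon$.
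\item If $C$ is a triangle with one vertex in each of $S_R$, $F_R$ and $P$, then $s(C)=5-\varepsilon$ when $\zeta=0$. When $\zeta=1$, a plain edge of cost $3-\varepsilon$ arises from it, and $s(C)=2$.
\item If $C=T$ is a triangle with two vertices in $F_R$, then $s(C)=5-\varepsilon$ when $z_T\notin V(H)$. Otherwise $s(C)=(5-\varepsilon)-2(3-\varepsilon)+2\ge1$.
\end{enumerate}
All savings are nonnegative. Every $x\in X$ has a neighbor in $S_R$, so it lies in a cell of one of the types (3)--(6). Assign its debt to one such cell.

Consider a cell that receives some debt. In type (3) it saves $4$ and receives at most $3$. In type (4) it saves $5$ and receives at most $2+2$. In type (5), and in type (6) with $\zeta=0$, it saves $5$ and receives at most $3$. In type (6) with $\zeta=1$, it saves $2$ and receives at most $2$. So the savings cover the debts, and they do so strictly when $\zeta=0$ and $X\ne\emptyset$.

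By \eqref{debt} and \eqref{save}, if $\zeta=1$ then $\Delta\le\rho(H)-2\le-2$. If $\zeta=0$, then either $X\neq\emptyset$ or $H$ contains some $z_T$, since otherwise $H=G[P]$ would have a $3$-good partition. In both cases $\Delta\le\rho(H)-1\le-1$. This proves (i).

In the situation of (ii), the edge $va$ is absent from $G'$. Since $v$ has degree at least $2$ in $H$, the edge $vb$ must appear in $H$ as an edge $vz$. Thus $\zeta=1$, and (ii) follows.
\end{proof}

Every proper induced subgraph of $G$ has a $3$-good partition, so we may apply Lemma~\ref{gap3}(i) repeatedly until we reach $V$. Hence, for every set $R$ containing a free vertex,
\begin{equation}\label{gap}
\rho(R)\ge1,\qquad\text{and}\qquad \rho(R)\ge 2\ \text{ if } R\ne V.
\end{equation}

Only one reducible configuration is needed.

\begin{lemma}\label{red3}
No $3$-vertex of weight $1$ lies on a triangle of $\T$.
\end{lemma}

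\begin{proof}
Suppose that $v$ is such a vertex and $vab\in\T$. Let $u$ be the other end of the third edge at $v$; we allow $u\in\{a,b\}$. By Proposition~\ref{fact}(b), $G^v$ has a critical induced subgraph $H$. By the choice of $G$, we have $\rho(H)\le0$.

Let $R=V(H)$, and let $J$ be the set of neighbors of $v$ in $R$ that are free in $G$. Then $J\neq\emptyset$, since $G[R]$ has a $3$-good partition. Increasing the weight of $x\in J$ either lowers $p(x)$ by $1$, or changes it from $4$ to $2+\ell_H(x)\ge3$. Therefore $\rho(R)\le\rho(H)+|J|\le|J|$, and \eqref{gap} gives $|J|\ge2$.

\medskip
\textbf{Case 1:} $a,b,u\in R$. Let $\varepsilon=1$ if $u$ is fixed in $G$, and $\varepsilon=0$ otherwise. Then $|J|\le3-\varepsilon$. Adding $v$ to $R$ turns the plain edge $ab$ into a triangle and creates the plain edge $vu$. So
\[
\rho(R\cup\{v\})=\rho(R)+6-5-(4-\varepsilon)\le0,
\]
contrary to \eqref{gap}.

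\medskip
\textbf{Case 2:} $u\in R$, and $a,b$ are not both in $R$. Then exactly two edges join $v$ to $R$, and their ends form $J$. So $\rho(R\cup\{v\})=\rho(R)+6-8\le0$, again contrary to \eqref{gap}.

\medskip
\textbf{Case 3:} $u\notin R$. Then $J=\{a,b\}$ and $\rho(R)\le2$. Take a $3$-good partition $(S_R,F_R)$ of $G[R]$. It is not $3$-good for $H$, so $S_R$ contains $a$ or $b$, say $a$. Let $P$ be given by Lemma~\ref{gap3}. Then $\rho(R\cup P)\le1$, so $R\cup P=V$ by \eqref{gap}. In particular $v\in P$, and Lemma~\ref{gap3}(ii) gives $\rho(V)\le0$, a contradiction.
\end{proof}

\medskip
\noindent{\large\textbf{Counting the charges}}
\medskip

Let $\tau(v)$ be the number of triangles of $\T$ containing $v$. Then $\tau(v)\le d(v)/2$ and $\ell_G(v)=d(v)-\tau(v)$. Give $v$ the charge $\mu(v)=p(v)-2d(v)+\tau(v)$. By \eqref{rho}, the charges add up to $\rho(G)$. By Proposition~\ref{fact}(a), there are three kinds of vertices.

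If $v$ is fixed, then $\mu(v)=2-d(v)\le0$.

If $v$ is free and $d(v)\ge4$, then $\mu(v)\le6-\frac32d(v)\le0$.

If $v$ is free and $d(v)=3$, then $\mu(v)=1-w(v)+\tau(v)$. Here $\tau(v)\le1$, so $\mu(v)\le0$ by Lemma~\ref{red3}.

Thus $\rho(G)\le0$, a contradiction. This proves Theorem~\ref{sparse3}, and with it Theorem~\ref{main3}.

\section{$2$-good partitions of sparse graphs}\label{sec2}

In this section $k=2$ and all graphs are simple. Let $r(v)=21,16,11$ when $w(v)=1,2,3$, respectively. Define
\[
\sigma(G)=\sum_{v\in V(G)}r(v)-12|E(G)|,
\]
and write $\sigma(A)$ for $\sigma(G[A])$.

We will show that \emph{every critical simple weighted graph has $\sigma\le-3$}. When all weights are $1$, we have $\sigma(A)=3(7|A|-4e(A))$, so this gives Theorem~\ref{sparse2}. Suppose that $G$ is critical and $\sigma(G)\ge-2$. Choose such a $G$ with as few free vertices as possible, and put $V=V(G)$.

\begin{lemma}\label{gap2}
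Let $R\subsetneq V$ contain a free vertex. There is a nonempty set $P\subseteq V\setminus R$ such that
\begin{enumerate}[(i)]
\item $\sigma(R\cup P)\le\sigma(R)-5$;
\item $\sigma(R\cup P)\le\sigma(R)-13$ if some vertex of $P$ has at least two neighbors in $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a $2$-good partition $(S_R,F_R)$ of $G[R]$, and let $B=V\setminus R$. Build a simple weighted graph $G'$ from $G[B]$ as follows.
\begin{itemize}
\item Every vertex of $B$ with a neighbor in $S_R$ becomes fixed.
\item For each $x\in B$ with at least two neighbors in $F_R$, add two fixed vertices that form a triangle with $x$.
\item Add one more fixed vertex $z$, adjacent to every vertex of $B$ that has exactly one neighbor in $F_R$.
\end{itemize}
In a $2$-good partition $(S',F')$ of $G'$, each vertex $x$ of the second step would lie in $S'$. As in the proof of Lemma~\ref{gap3}, $(S',F')$ would then combine with $(S_R,F_R)$ into a $2$-good partition of $G$. So $G'$ has a critical induced subgraph $H$. It has fewer free vertices than $G$, so $\sigma(H)\le-3$.

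Let $P=V(H)\cap B$. The added vertices induce a forest, so $P\ne\emptyset$. Some vertex of $P$ has a neighbor in $R$, since otherwise $H=G[P]$. By Proposition~\ref{fact}(a), $H$ contains both vertices or neither vertex of each pair added in the second step.

Consider the difference
\[
D=\sigma(H)-\bigl(\sigma(R\cup P)-\sigma(R)\bigr).
\]
It is the sum of the following contributions, all of which are nonnegative.
\begin{enumerate}[(1)]
\item The vertex $z$ contributes $11$ if it is in $H$.
\item If $x\in P$ has $j\ge1$ neighbors in $S_R$, then these $j$ edges disappear and $r(x)$ drops by at most $10$. This contributes at least $12j-10$.
\item If $x\in P$ has exactly one neighbor in $F_R$, then this edge contributes $0$ when $z\in V(H)$, and $12$ otherwise.
\item If $x\in P$ has at least two neighbors in $F_R$, then these edges disappear, and $H$ may contain two added vertices and three added edges in their place. This contributes at least $24+22-36=10$.
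\end{enumerate}
Hence $D\ge10$ if some vertex of $P$ has a neighbor in $F_R$ or two neighbors in $S_R$, and $D\ge2$ in every case. Since $\sigma(R\cup P)=\sigma(R)+\sigma(H)-D$, both statements follow.
\end{proof}

By repeated use of Lemma~\ref{gap2}(i), every set $R\subsetneq V$ containing a free vertex satisfies
\begin{equation}\label{gapb}
\sigma(R)\ge\sigma(V)+5\ge3.
\end{equation}

\begin{lemma}\label{red2}
The graph $G$ has no $3$-vertex of weight $1$.
\end{lemma}

\begin{proof}
Suppose that $v$ is one. By Proposition~\ref{fact}(b), $G^v$ has a critical induced subgraph $H$, and $\sigma(H)\le-3$ by the choice of $G$. Let $R=V(H)$, and let $j$ be the number of neighbors of $v$ in $R$ that are free in $G$. Since $G[R]$ has a $2$-good partition, $j\ge1$. Also $\sigma(R)=\sigma(H)+5j\le5j-3$.

If $j=1$, then $\sigma(R)\le2$, contrary to \eqref{gapb}.

If $j=2$, then $\sigma(R)\le7$. The set $P$ of Lemma~\ref{gap2} satisfies $\sigma(R\cup P)\le2$, so $R\cup P=V$ by \eqref{gapb}. Then $v\in P$, and Lemma~\ref{gap2}(ii) gives $\sigma(V)\le-6$, a contradiction.

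If $j=3$, then $\sigma(R\cup\{v\})\le12+21-36=-3$. This contradicts $\sigma(V)\ge-2$ if $R\cup\{v\}=V$, and contradicts \eqref{gapb} otherwise.
\end{proof}

\medskip
\noindent{\large\textbf{Counting the charges}}
\medskip

Give each vertex the charge $\mu(v)=r(v)-6d(v)$, so that the charges add up to $\sigma(G)$. We use Proposition~\ref{fact}(a) and Lemma~\ref{red2}.

If $w(v)=1$, then $d(v)\ge4$ and $\mu(v)\le-3$.

If $w(v)=2$, then $d(v)\ge3$ and $\mu(v)\le-2$.

If $w(v)=3$, then $d(v)\ge2$ and $\mu(v)\le-1$.

A simple graph of minimum degree at least $2$ has at least three vertices. Thus $\sigma(G)\le-3$, a contradiction. This proves Theorem~\ref{sparse2}, and with it Theorem~\ref{main2}.

\end{document}
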